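\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{fullpage,hyperref}

\newcommand{\mbb}[1]{\mathbb #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SL}{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

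\title{Coherence of formal pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a torsion-free coherent sheaf on a normal formal scheme over a complete discrete valuation ring, defined away from a subset of codimension at least two in the closed fiber. Harbater, Hartmann and Krashen showed that its pushforward is finite but not always coherent, and they asked for necessary and sufficient conditions for coherence. We prove that the pushforward is coherent exactly when the first cohomology of the sheaf is separated. For reflexive sheaves, this is equivalent to a certain matrix of Hankel type having finite rank, and it can be tested on surfaces. These results determine which reflexive patching problems on two patches have a solution.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A vector bundle on the complement of the origin in the affine plane always extends to a coherent sheaf on the plane. The analog for formal schemes is false. Let $T$ be a complete discrete valuation ring with uniformizer $t$. The unit $1+t/xy$ glues the trivial formal line bundles on the loci $x \ne 0$ and $y \ne 0$, and the result has no coherent extension over the origin.

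In \cite{HHK}, Harbater, Hartmann and Krashen proved that the pushforward of a torsion-free formal sheaf across a subset of codimension at least two is nevertheless finite. They gave sufficient conditions for it to be coherent, and showed that these are not necessary. At the end of \cite[Section~8]{HHK} they asked for general conditions that are both necessary and sufficient. In this paper we answer that question.

\begin{thm*}[see Theorem~\ref{criterion}]
Let $\ms X$ be a normal integral quasi-projective scheme that is flat over $T$. Let $U$ be a connected affine open subset of its reduced closed fiber, and let $f:V \hookrightarrow U$ be an open subset whose complement has codimension at least two. For a torsion-free coherent sheaf $\ms F$ on the formal completion of $\ms X$ along $V$, the following are equivalent:
\begin{enumerate}[(a)]
\item The pushforward $\wh f_*\ms F$ is coherent.
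\item A single power of $t$ annihilates all the $t$-power torsion in $H^1(V,\ms F)$.
\item The module $H^1(V,\ms F)$ is $t$-adically separated.
\end{enumerate}
\end{thm*}

For reflexive sheaves more can be said. A finite projection reduces the problem to the case of a vector bundle $\ms E$ on the complement of $x=y=0$ in a formal affine space with coordinates $s_1,\dots,s_m,x,y$. Setting $s=a$ for $a \in T^m$ gives a bundle $\ms E_a$ on the punctured formal plane. We attach to $\ms E$ an infinite matrix whose entries are functions of $s$, and prove the following.

\begin{thm*}[see Theorems~\ref{kronecker} and~\ref{reflexive criterion}]
The pushforward of $\ms E$ is coherent if and only if this matrix has finite rank, and if and only if every $\ms E_a$ has coherent pushforward. When these conditions fail, the points $a$ for which $\ms E_a$ has coherent pushforward lie on countably many hypersurfaces.
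\end{thm*}

No uniformity in $a$ is assumed here. Thus for reflexive sheaves the whole obstruction is visible on surfaces.

The question in \cite{HHK} arose from patching. If two affine patches cover the closed fiber up to codimension two, then modules $M_1,M_2$ on them can be compared inside a module $M_0$ on the overlap, with no cocycle condition. We show that a reflexive patching problem of this kind has a solution if and only if $M_1+M_2$ is closed in $M_0$ (Theorem~\ref{two patches}). For deformations of the trivial bundle, the above matrix is given by an explicit formula in the patching data (Corollary~\ref{explicit}). Among such deformations with trivial determinant and rank at least two, the solvable ones form a dense but meager set (Proposition~\ref{meager}). So two patches do not suffice for general patching data in higher dimension, and the results here do not by themselves yield the local-global principles that are known for curves.

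The Mittag-Leffler argument that gives coherence in our first theorem is classical; see \cite[Expos\'e~IX]{SGA2}. Algebraization across subsets of codimension at least three is also known; see \cite{Ray}, \cite{Bar}, and the chapter ``Algebraic and formal geometry'' of \cite{stacks}. We recover that case in Corollary~\ref{purity}. Baranovsky \cite{Bar} also gives a criterion for bundles in codimension two on a proper formal scheme, and Faltings \cite{Fal80} treats the extension of formal subsheaves of algebraic sheaves. Two ideas used below come from complex analysis. Condition~(c) is modeled on the closed range condition of Kohn \cite{Kohn} for CR manifolds. Testing extension on slices by means of Hankel determinants goes back to Kronecker and E.~E.~Levi; see \cite{Siu} for slicing theorems over $\mbb C$, and \cite{Lut} for extension theorems in rigid geometry.

\smallskip

{\bf Structure of the manuscript:} Section~\ref{background} fixes notation and states the results that we quote. Section~\ref{lemmas} contains two lemmas, one on closed submodules and one on the cohomology of a punctured affine space. The first is used in Section~\ref{pushforwards} to prove the criterion for torsion-free sheaves. The second is used in Section~\ref{reflexive} to treat reflexive sheaves. Section~\ref{patching} contains the applications to patching problems.

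\section{Background and context} \label{background}

Throughout, $T$ is a complete discrete valuation ring with uniformizer $t$ and residue field $k$, with no restriction on the characteristics. Complete modules are understood to be separated. We write $T\langle u_1,\dots,u_n\rangle$ for the $t$-adic completion of the polynomial ring; it is a regular ring. For a $T$-module $H$, the kernel of multiplication by $t^n$ is denoted by $H[t^n]$. We say that $H$ has {\it bounded torsion} if some power of $t$ annihilates $\bigcup_n H[t^n]$.

Let $\ms X$ be a normal integral quasi-projective $T$-scheme that is flat over $T$. Its reduced closed fiber $X$ is equidimensional. We fix open subsets $f:V \hookrightarrow U$ of $X$ such that $Z = U \smallsetminus V$ has codimension at least two in $U$, and we write $\wh f:\mf V \to \mf U$ for the inclusion of the corresponding formal completions of $\ms X$.

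Suppose that $U$ is affine and connected, and let $A = \wh R_U$ be the ring of functions on $\mf U$. Then $A$ is a $t$-adically complete Noetherian normal domain, and $\wh R_{U'}$ is flat over $A$ for every affine open $U' \subseteq U$; see \cite[Section~4]{HHK}. Since $A$ is a quotient of some $T\langle u_1,\dots,u_n\rangle$, it is catenary. We view $Z$ as a closed subset of $\Spec(A)$. Its points are primes of height at least three. The coherent sheaves on $\mf U$ are the sheaves $M^\Delta$ attached to finite $A$-modules $M$ \cite[Section~10.10]{EGA1}, and they have no higher cohomology. So the cohomology of a coherent sheaf on $\mf V$ is computed by the \v{C}ech complex of any finite affine open cover.

Let $\ms F$ be a torsion-free coherent sheaf on $\mf V$, and write $\ms F_n = \ms F/t^n\ms F$. By the main result of \cite[Theorem~6.5]{HHK}, the $A$-module $\ms F(V)$ is finite and torsion-free. Multiplication by $t^n$ on $\ms F$ gives exact sequences
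\begin{equation} \label{bockstein}
0 \to \ms F(V)/t^n\ms F(V) \to \ms F_n(V) \to H^1(V,\ms F)[t^n] \to 0.
\end{equation}
They form an inverse system, in which the transition maps on the right are multiplication by $t$. We will also use that a section of a torsion-free coherent sheaf on $\mf U$ is determined by its restriction to $\mf V$ \cite[Lemma~6.4]{HHK}.

Finally, we quote two results from commutative algebra. The first is a case of Faltings's annihilator theorem, which holds for all quotients of regular rings; see \cite{Fal78} or \cite[Theorem~9.5.1]{BS}.

\begin{thm} \label{faltings}
With $A$ and $Z$ as above, let $M$ be a finite $A$-module. Suppose that
\[\depth M_{\mf p} + \hgt(\mf q/\mf p) \ge 3\]
for all primes $\mf p \subset \mf q$ with $t \notin \mf p$ and $\mf q \in Z$. Then a power of $t$ annihilates the local cohomology modules $H^i_Z(M)$ for $i \le 2$.
\end{thm}

The second is a theorem of Bass \cite{Bass}: over a Noetherian domain, a projective module that is not finitely generated is free.

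\section{Two general lemmas} \label{lemmas}

The first lemma is a form of the open mapping theorem.

\begin{lem} \label{closed image}
Let $d:C \to C'$ be a homomorphism of $t$-adically complete torsion-free $T$-modules, and suppose that $C/tC$ has at most countable dimension over $k$. Then $d(C)$ is closed in $C'$ if and only if $C'/d(C)$ has bounded torsion.
\end{lem}

\begin{proof}
Write $B = d(C)$. Suppose first that $t^e$ annihilates the torsion of $C'/B$. Then $B \cap t^{n+e}C' \subseteq t^nB$ for all $n$. An element $c$ of the closure of $B$ can be written as $\sum_{n \ge 0} b_n$, with $b_0 \in B$ and with $b_n \in B \cap t^{n+e}C'$ for $n \ge 1$. Choose $c_n \in C$ with $b_n = t^nd(c_n)$. Then $c = d(\sum t^nc_n)$ lies in $B$.

Conversely, suppose that $B$ is closed, and give it the topology induced from $C'$. Multiplication by $t$ is a homeomorphism of $C'$ onto the closed submodule $tC'$, and so $tB$ is closed too. Hence $B/tB$ is a complete metrizable group. It is also a $k$-vector space, and its topology is defined by a descending chain of subspaces with zero intersection. So every finite dimensional subspace is discrete, and therefore closed. Now $B/tB$ is a countable union of such subspaces. By the Baire category theorem one of them is open, and it follows that $B/tB$ is discrete. That is, $B \cap t^eC' \subseteq tB$ for some $e \ge 1$. If $c \in C'$ and $t^nc \in B$ with $n \ge e$, we conclude that $t^{n-1}c \in B$. Thus $t^e$ annihilates the torsion of $C'/B$.
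\end{proof}

The second lemma concerns a family of vector bundles on the punctured plane. The first cohomology of such a family is in general neither finite nor flat over the base. The lemma says that it can nevertheless be defined by finitely many relations.

\begin{lem} \label{few relations}
Let $\Lambda = k[s_1,\dots,s_m]$, let $W$ be the complement of $x=y=0$ in $\Spec(\Lambda[x,y])$, and let $\mc E$ be a locally free sheaf of finite rank on $W$. Then $H^1(W,\mc E)$ is the quotient of a free $\Lambda$-module by a finitely generated submodule.
\end{lem}

\begin{proof}
Write $\Gamma = \Lambda[x,y]$ and $\mf a = (x,y)$. The $\Gamma$-module $N = \mc E(W)$ is finite by \cite[Theorem~2.1]{HHK}, and it satisfies $H^0_{\mf a}(N) = H^1_{\mf a}(N) = 0$. Let
\[I = H^2_{\mf a}(\Gamma) = \bigoplus_{i,j \ge 1} \Lambda x^{-i}y^{-j}.\]
The complex $\Gamma \to \Gamma_x \oplus \Gamma_y \to \Gamma_{xy}$ is a flat resolution of $I$, and so $\Tor_i^\Gamma(I,N) = H^{2-i}_{\mf a}(N)$. Thus $H := H^1(W,\mc E)$ equals $I \otimes_\Gamma N$, and the higher Tor modules vanish.

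We claim that for every $\Lambda$-module $Q$, each element of $\Ext^1_\Lambda(H,Q)$ comes from $\Ext^1_\Lambda(H,Q')$ for some finitely generated submodule $Q' \subseteq Q$. To see this, let $L_\bullet$ be a resolution of $N$ by finite free $\Gamma$-modules. Then $I \otimes_\Gamma L_\bullet$ is a resolution of $H$ by free $\Lambda$-modules. Since $\Hom_\Lambda(I,Q) = Q[[x,y]]$, we obtain an isomorphism
\[\Ext^1_\Lambda(H,Q) \cong \Ext^1_\Gamma(N,Q[[x,y]]),\]
which is functorial in $Q$. Let $D = Q[[x,y]]/Q[x,y]$. The elements $x,y$ form a regular sequence on both $Q[x,y]$ and $Q[[x,y]]$, and these modules agree modulo $(x^n,y^n)$ for every $n$. So they have the same local cohomology, and $H^i_{\mf a}(D) = 0$ for all $i$. That is, $D = R\Gamma(W,\widetilde D)$. By adjunction,
\[\Ext^1_\Gamma(N,D) = H^1(W,\mc E^\vee \otimes \widetilde D).\]
Since $W$ is a union of two affine open sets, $H^1(W,-)$ is right exact on quasi-coherent sheaves. Moreover $\mc E^\vee$ is a quotient of a free sheaf of finite rank, and $H^1(W,\widetilde D)=0$. Hence $\Ext^1_\Gamma(N,D)=0$, and the map $\Ext^1_\Gamma(N,Q[x,y]) \to \Ext^1_\Lambda(H,Q)$ is surjective. Its source commutes with direct limits in $Q$, because $N$ is finite. This proves the claim.

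We now show that $H$ is the quotient of a projective $\Lambda$-module by a finitely generated submodule. This suffices: that projective module is either free by Bass's theorem, or else it is finitely generated, in which case so is $H$. We use induction on the projective dimension of $N$ over $\Gamma$. If $N$ is projective, then $I \otimes_\Gamma N$ is projective over $\Lambda$. Otherwise, choose an exact sequence $0 \to N_1 \to L \to N \to 0$ with $L$ finite and free. Then $N_1$ is locally free on $W$, it equals its module of sections over $W$, and it has smaller projective dimension than $N$. By the vanishing of $\Tor_1^\Gamma(I,N)$, there is an exact sequence
\begin{equation} \label{syzygy}
0 \to Q \to I \otimes_\Gamma L \to H \to 0, \qquad Q = I \otimes_\Gamma N_1.
\end{equation}
By induction, $Q$ is the quotient of a free module by a finitely generated submodule. So it is the direct sum of a finite module and a free module. Applying the claim to the class of \eqref{syzygy} and enlarging the finite summand, we may write $Q = Q' \oplus Q''$, where $Q'$ is finite and the class comes from $\Ext^1_\Lambda(H,Q')$. The image of this class in $\Ext^1_\Lambda(H,Q'')$ is then zero, which means that the projection $Q \to Q''$ extends to $I \otimes_\Gamma L$. Hence $Q''$ is a direct summand of the free $\Lambda$-module $I \otimes_\Gamma L$. So $(I \otimes_\Gamma L)/Q''$ is projective, and its quotient by $Q'$ is $H$.
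\end{proof}

\section{Formal pushforwards} \label{pushforwards}

We keep the notation of Section~\ref{background}. Coherence is a local property, and so the next theorem also decides the case of an arbitrary open set $U$.

\begin{thm} \label{criterion}
Suppose that $U$ is affine and connected, let $A = \wh R_U$, and let $\ms F$ be a torsion-free coherent sheaf on $\mf V$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item The sheaf $\wh f_*\ms F$ is coherent on $\mf U$.
\item The module $H^1(V,\ms F)$ has bounded torsion.
\item The module $H^1(V,\ms F)$ is $t$-adically separated.
\item There is a finite torsion-free $A$-module $M$ with $\wh f^*M^\Delta \cong \ms F$, such that for every prime $\mf p$ with $t \notin \mf p$ and $\depth M_{\mf p} = 1$, no irreducible component of $\Spec(A/(\mf p + tA))$ lies in $Z$.
\end{enumerate}
If these conditions hold, then in (d) one may take $M = \ms F(V)$.
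\end{thm}

\begin{proof}
Write $H = H^1(V,\ms F)$. We first show that (b) and (c) are equivalent. Let $C^\bullet$ be the \v{C}ech complex of $\ms F$ for a finite affine open cover of $V$. Its terms are complete and torsion-free over $T$. Also $C^0/tC^0$ has at most countable dimension, being a finite sum of finite modules over finitely generated $k$-algebras. Let $B^1 \subseteq Z^1 \subseteq C^1$ be the coboundaries and the cocycles. Since $C^2$ is separated and torsion-free, $Z^1$ is closed and $C^1/Z^1$ is torsion-free. So $H$ and $C^1/B^1$ have the same torsion submodule, and $H$ is separated if and only if $B^1$ is closed in $C^1$. The equivalence now follows from Lemma~\ref{closed image}.

Next assume (b), and let $M = \ms F(V)$. There is an $e$ such that the transition map $H[t^{n+e}] \to H[t^n]$ in \eqref{bockstein} is zero for every $n$. Let $g \in A$, and let $U_g \subseteq U$ be the locus where $g \ne 0$. Since $\ms F_n$ is a coherent sheaf on a Noetherian scheme, $\ms F_n(V \cap U_g) = \ms F_n(V)_g$. Localizing \eqref{bockstein} at $g$ and passing to the limit gives
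\[\ms F(V \cap U_g) = \varprojlim \ms F_n(V)_g = \varprojlim\, (M/t^nM)_g = M^\Delta(U_g).\]
So $\wh f_*\ms F = M^\Delta$, which is coherent because $M$ is finite. This proves (a).

Now assume (a), so that $\wh f_*\ms F = M^\Delta$ with $M = \ms F(V)$. Suppose that $M$ fails the condition in (d). Then there are a prime $\mf p$ with $t \notin \mf p$ and $\depth M_{\mf p}=1$, and a prime $\mf q \in Z$ that is minimal over $\mf p + tA$. Here $\hgt(\mf q/\mf p)=1$ and $\hgt \mf q \ge 3$; so $\hgt \mf p \ge 2$ since $A$ is catenary. Because $A$ is normal, the double dual $M^{\vee\vee}$ has depth at least two at $\mf p$. It follows that $M^{\vee\vee}/M$ has depth zero at $\mf p$. So there is an element $u \in M^{\vee\vee}$ whose image in $M^{\vee\vee}/M$ has annihilator $\mf p$.

Choose an affine open neighborhood $U' \subseteq U$ of $\mf q$ that misses the other irreducible components of $\Spec(A/(\mf p + tA))$. On $U'$, the sheaf $(A/\mf p)^\Delta$ is supported in $Z$. Hence the restriction of $u$ to $V \cap U'$ is a section of $\ms F$. By (a), this section extends to an element of $M \otimes_A \wh R_{U'}$. That element equals $u$, since the two sections of the torsion-free sheaf $(M^{\vee\vee})^\Delta$ agree on $V \cap U'$. By flatness we obtain $(A/\mf p) \otimes_A \wh R_{U'} = 0$, which contradicts $\mf q \in U'$. This proves (d), together with the last assertion of the theorem.

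Finally, assume (d). We check the hypothesis of Theorem~\ref{faltings}. Let $\mf p \subset \mf q$ with $t \notin \mf p$ and $\mf q \in Z$, so that $\hgt(\mf q/\mf p) \ge 1$. If $\depth M_{\mf p} \ge 2$, there is nothing to prove. If $\depth M_{\mf p} = 1$, then $\mf q$ is not minimal over $\mf p + tA$, and so $\hgt(\mf q/\mf p) \ge 2$. If $\depth M_{\mf p} = 0$, then $\mf p = 0$ and $\hgt \mf q \ge 3$. So some $t^e$ annihilates $H^1_Z(M)$ and $H^2_Z(M)$. By the exact sequence
\[H^1_Z(M) \to H^1_Z(M/t^nM) \to H^2_Z(M),\]
the middle module is annihilated by $t^{2e}$ for every $n$. This module is the cokernel of $M \to \ms F_n(V)$, and by \eqref{bockstein} it surjects onto $H[t^n]$. This proves (b).
\end{proof}

The first part of the next result is \cite[Corollary~7.11]{HHK} when $V$ is connected. We include a proof because we will need it without that hypothesis.

\begin{prop} \label{hartogs}
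Let $U$ be any open subset of $X$.
\begin{enumerate}[(a)]
\item If $\ms G$ is a reflexive coherent sheaf on $\mf U$, then $\wh f_*\wh f^*\ms G = \ms G$.
\item If $\ms F$ is a reflexive coherent sheaf on $\mf V$, then $\wh f_*\ms F$ is coherent if and only if $\ms F$ is the restriction of a coherent sheaf on $\mf U$. In that case $\wh f_*\ms F$ is reflexive.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), it suffices to show that $\ms G(V) = \ms G(U)$ when $U$ is affine and connected. The module $M = \ms G(U)$ satisfies $\depth M_{\mf p} \ge \min(2,\hgt \mf p)$ for all $\mf p$. So $H^0_Z(M) = H^1_Z(M) = 0$, and by Theorem~\ref{faltings} a power of $t$ annihilates $H^2_Z(M)$. We obtain exact sequences
\[0 \to M/t^nM \to (\ms G/t^n\ms G)(V) \to H^2_Z(M)[t^n] \to 0,\]
in which the transition maps on the right are multiplication by $t$. Passing to the limit gives $\ms G(V) = M$.

In (b), the forward implication is clear. If $\ms F = \wh f^*\ms G$ with $\ms G$ coherent, then also $\ms F = \wh f^*(\ms G^{\vee\vee})$. So $\wh f_*\ms F = \ms G^{\vee\vee}$ by (a).
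\end{proof}

\begin{ex}
Part (b) does not carry over to torsion-free sheaves. Let $A = T\langle s,x,y\rangle$, let $Z$ be the line $x=y=0$ in the closed fiber, and let $\ms F$ be the restriction to $\mf V$ of the ideal sheaf of $\mf p = (y,sx-t)$. By Proposition~\ref{hartogs}(a), $\ms F(V) \subseteq A$. The domain $A/\mf p$ embeds in the $t$-adic completion of $(A/\mf p)[1/x]$, and so $\ms F(V) = \mf p$. But this module has depth one at the prime $\mf p$, and $Z$ is a component of $\Spec(A/(\mf p + tA))$. So $\wh f_*\ms F$ is not coherent, although $\ms F$ has a coherent extension.
\end{ex}

\section{The reflexive case} \label{reflexive}

\subsection*{Vector bundles on a punctured affine space}

Let $S = T\langle s_1,\dots,s_m\rangle$ and $R = S\langle x,y\rangle$, where $m \ge 0$. Let $W$ be the complement of $x=y=0$ in $\Spec(R/tR)$, and let $\mf W \subset \Spf(R)$ be the corresponding formal open subscheme. We fix a locally free sheaf $\ms E$ of finite rank on $\mf W$. We say that $\ms E$ {\it extends} if it is the restriction of a coherent sheaf on $\Spf(R)$. By Proposition~\ref{hartogs} and Theorem~\ref{criterion}, this holds if and only if $H = H^1(W,\ms E)$ has bounded torsion.

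The open sets $x \ne 0$ and $y \ne 0$ cover $W$. They give a \v{C}ech complex $C^0 \to C^1$ of complete $S$-modules with cokernel $H$, and $H/tH = H^1(W,\ms E/t\ms E)$. By a {\it Hankel presentation} of $\ms E$ we mean an $S$-linear map $\psi:G \to C^1$ such that
\begin{enumerate}[(i)]
\item $G$ is the $t$-adic completion of a free $S$-module, with a given basis $(e_i)_{i \in J}$; and
\item the induced map $G/tG \to H/tH$ is surjective, with finitely generated kernel.
\end{enumerate}
Such a presentation exists by Lemma~\ref{few relations}: lift to $C^1$ the generators provided there.

The map $C^0 \oplus G \to C^1$ is surjective modulo $t$, and so it is surjective by completeness. Thus $H = G/B$ for a submodule $B \subseteq G \subseteq S^J$. We regard $B$ as a matrix with entries in $S$, having one row for each $i \in J$ and one column for each element of $B$. The {\it rank} of the presentation is the supremum of the sizes of the non-zero minors of this matrix. Equivalently, it is the rank of the torsion-free $S$-module $B$. Condition (ii) says that the matrix has finite rank modulo $t$, but its rank over $S$ can be infinite.

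\begin{lem} \label{rank lemma}
Fix a Hankel presentation of $\ms E$.
\begin{enumerate}[(a)]
\item If its rank is finite, then $\ms E$ extends.
\item If $m=0$ and $\ms E$ extends, then its rank is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B' \subseteq G$ be the preimage of the $t$-power torsion submodule of $H$. Then $B'$ has the same rank as $B$, and $G/B'$ has no $t$-torsion.

If this rank is a finite number $n$, then the projection of $B'$ to a suitable set of $n$ coordinates is injective. So $B'$ is a submodule of $S^n$, and it is finite because $S$ is Noetherian. Hence $B'/B$ is annihilated by a power of $t$. This proves (a).

For (b), we have $S=T$. Let $M = \ms E(W)$, so that $M^\Delta$ restricts to $\ms E$. By \eqref{bockstein}, $H[t]$ is the quotient of the finite $k[x,y]$-module $(\ms E/t\ms E)(W)$ by $M/tM$. This quotient is supported at the origin, and so it has finite length. Since $H$ has bounded torsion, $B'/B$ has finite length too. The image of $B$ in $G/tG$ is the kernel of $G/tG \to H/tH$, which is finite dimensional. So the image of $B'$ is also finite dimensional. That image is $B'/tB'$, because $G/B'$ is torsion-free. Since $B'$ is separated and $T$ is complete, it follows that $B'$ is a finite $T$-module.
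\end{proof}

Let $a:S \to T'$ be a $T$-algebra homomorphism to a complete discrete valuation ring $T'$ in which $t$ is a uniformizer. Pulling back $\ms E$ gives a locally free sheaf $\ms E_a$ on the punctured formal plane over $T'$. We will use two kinds of such homomorphisms. One is evaluation at a point $a \in T^m$. The other is the inclusion $\eta$ of $S$ into the completion of the local ring $S_{(t)}$.

\begin{thm} \label{kronecker}
Let $\ms E$ be a locally free sheaf of finite rank on $\mf W$, with a Hankel presentation. Then the following are equivalent.
\begin{enumerate}[(a)]
\item The sheaf $\ms E$ extends.
\item The presentation has finite rank.
\item The sheaf $\ms E_a$ extends for every $a \in T^m$.
\item The set of $a \in T^m$ for which $\ms E_a$ extends is not contained in the union of the zero sets of countably many non-zero elements of $S$.
\item The sheaf $\ms E_\eta$ extends.
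\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{rank lemma}(a), (b) implies (a). Pulling back a coherent extension shows that (a) implies (c) and (e). The zero set of a non-zero element of $S$ is closed and nowhere dense in the complete metric space $T^m$. So (c) implies (d), by the Baire category theorem.

It remains to show that if the rank is infinite, then (d) and (e) both fail. In that case there is a non-zero $n \times n$ minor $g_n \in S$ of $B$ for every $n \ge 1$. It suffices to show that $\ms E_a$ does not extend whenever $a:S \to T'$ satisfies $a(g_n) \ne 0$ for all $n$.

Let $C^0_a \to C^1_a$ be the \v{C}ech complex of $\ms E_a$, with cokernel $H_a$. Let $G_a$ be the completed free $T'$-module on the basis $(e_i)$, and define $\psi_a:G_a \to C^1_a$ by sending $e_i$ to the pullback of $\psi(e_i)$. Modulo $t$, these modules and maps are obtained from the original ones by tensoring with $T'/tT'$ over $S/tS$. By right exactness, $\psi_a$ is a Hankel presentation of $\ms E_a$. The map $G \to G_a$ that applies $a$ to each coordinate carries $B$ into the kernel $B_a$ of $G_a \to H_a$. So each $a(g_n)$ is a minor of $B_a$, and $B_a$ has infinite rank. By Lemma~\ref{rank lemma}(b) over the ring $T'$, the sheaf $\ms E_a$ does not extend.
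\end{proof}

\subsection*{General reflexive sheaves}

We return to the situation of Section~\ref{background}. If $\dim U \le 1$ then $V=U$; so we assume that $d = \dim U \ge 2$, and we take $m = d-2$ in the notation above.

\begin{lem} \label{projection}
Suppose that $U$ is affine and connected, and let $\ms F$ be a reflexive coherent sheaf on $\mf V$. Then there is a finite morphism $\rho:\mf U \to \Spf(R)$ such that $V' := \rho^{-1}(W)$ is contained in $V$, and such that $\ms E := \rho_*(\ms F|_{V'})$ is locally free on $\mf W$.
\end{lem}

\begin{proof}
Let $A = \wh R_U$, and choose a Noether normalization $k[u] \subseteq A/tA$, where $u = (u_1,\dots,u_d)$. By completeness and flatness, it lifts to a finite injection $T\langle u\rangle \to A$. Let $\rho_0$ be the corresponding morphism of formal schemes. The closed set $Z_0 = \rho_0(Z) \subset \mbb A^d_k$ has dimension at most $d-2$. Over its complement, $\ms F$ pushes forward to a coherent sheaf $\ms E_0$.

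Consider a point outside of $Z_0$ that has codimension at most one in $\mbb A^d_k$. On an affine neighborhood, it corresponds to a prime of height $h \le 2$ in a regular ring. By going down, the primes above it also have height $h$. The reflexive sheaf $\ms F$ has depth $h$ at each of them, by normality. So $\ms E_0$ has depth $h$ at the given point, and it is free there. Hence $\ms E_0$ is locally free outside of a closed set $Z_1 \supseteq Z_0$ of dimension $d-2$.

By the version of Noether normalization that is adapted to an ideal \cite[Theorem~13.3]{Eis}, there is a finite injection $k[s_1,\dots,s_m,x,y] \to k[u]$ such that $x$ and $y$ vanish on $Z_1$. It lifts to a finite injection $R \to T\langle u\rangle$, which is flat because both rings are regular. Let $\rho$ be the composition of the two morphisms. Finite flat pushforward preserves local freeness, and so $\rho$ has the required properties.
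\end{proof}

\begin{thm} \label{reflexive criterion}
In the situation of Lemma~\ref{projection}, $\wh f_*\ms F$ is coherent if and only if $\ms E$ satisfies the equivalent conditions of Theorem~\ref{kronecker}.
\end{thm}

\begin{proof}
Since $\rho$ is finite, the complement of $V'$ in $U$ has codimension at least two. By Proposition~\ref{hartogs}(a), $\ms F$ is the pushforward of its restriction to $V'$. So $\wh f_*\ms F$ is also the pushforward of that restriction. By Theorem~\ref{criterion}, it is coherent if and only if $H^1(V',\ms F)$ has bounded torsion. The preimages of the loci $x \ne 0$ and $y \ne 0$ form an affine open cover of $V'$, and the \v{C}ech complex of $\ms F$ for this cover is that of $\ms E$. So $H^1(V',\ms F) = H^1(W,\ms E)$, which has bounded torsion if and only if $\ms E$ extends.
\end{proof}

As noted in the introduction, algebraization in codimension three is known. The above theorem gives a short proof of it, in the following form.

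\begin{cor} \label{purity}
Let $\ms F$ be a reflexive coherent sheaf on $\mf V$. Suppose that every irreducible component of $Z$ of codimension two contains a point near which $\wh f_*\ms F$ is coherent. Then $\wh f_*\ms F$ is coherent. In particular, this holds if $Z$ has codimension at least three.
\end{cor}

\begin{proof}
By Proposition~\ref{hartogs}(b), we may replace $V$ by the largest open set on which $\wh f_*\ms F$ is coherent. Then $Z$ has codimension at least three. We may also assume that $U$ is affine and connected. Take $\rho$ and $\ms E$ as in Lemma~\ref{projection}. The set $\rho(Z)$ lies in the locus $x=y=0$ and has dimension less than $m$. So some non-zero $g \in k[s_1,\dots,s_m]$ vanishes on it. Over the locus $g \ne 0$, the pushforward of $\ms F$ under $\rho$ is a coherent extension of $\ms E$. Since $\eta$ takes a lift of $g$ to a unit, this extension pulls back to an extension of $\ms E_\eta$. Now apply Theorem~\ref{reflexive criterion}.
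\end{proof}

\section{Patching problems} \label{patching}

Let $U$ be a connected affine open subset of $X$. Let $U_1,U_2 \subseteq U$ be affine dense open subsets whose union $V$ has complement of codimension at least two, and let $U_0 = U_1 \cap U_2$. As in \cite[Section~9]{HHK}, a {\it patching problem} consists of finite $\wh R_{U_e}$-modules $M_e$ for $e=0,1,2$, with identifications $M_e \otimes \wh R_{U_0} = M_0$ for $e=1,2$. These data are equivalent to a coherent sheaf $\ms F$ on $\mf V$. A {\it solution} is a finite $\wh R_U$-module $M$ together with an isomorphism $\wh f^*M^\Delta \cong \ms F$. If the modules $M_e$ are torsion-free, we view $M_1$ and $M_2$ inside $M_0$.

\begin{thm} \label{two patches}
Suppose we are given a torsion-free patching problem.
\begin{enumerate}[(a)]
\item The sheaf $\wh f_*\ms F$ is coherent if and only if $M_1+M_2$ is closed in $M_0$ for the $t$-adic topology. In that case $M_1 \cap M_2$ is a solution.
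\item If the modules $M_e$ are reflexive, then the problem has a solution if and only if $M_1+M_2$ is closed in $M_0$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\ms F(V) = M_1 \cap M_2$ and $H^1(V,\ms F) = M_0/(M_1+M_2)$. So (a) follows from Theorem~\ref{criterion}, and (b) then follows from Proposition~\ref{hartogs}(b).
\end{proof}

By Theorem~\ref{criterion}, an equivalent condition is that $M_0/(M_1+M_2)$ has bounded torsion. The sufficient condition in \cite[Proposition~9.5]{HHK} is that this torsion is zero.

On an affine space, Theorem~\ref{kronecker} gives an explicit test. With $S$ and $R$ as in Section~\ref{reflexive}, let
\[R_1 = S\langle x^{\pm 1},y\rangle, \qquad R_2 = S\langle x,y^{\pm 1}\rangle, \qquad R_0 = S\langle x^{\pm 1},y^{\pm 1}\rangle.\]
Let $\pi'$ be the $S$-linear projection of $R_0^r$ that keeps the monomials $x^iy^j$ with $i \ge 0$ and $j<0$. Let $\pi''$ be the one that keeps those with $i<0$ and $j<0$. Let $g = 1+h$, where $h$ is an $r \times r$ matrix with entries in $tR_0$. Then $g$ defines the patching problem $M_0 = R_0^r$, $M_1 = R_1^r$, $M_2 = gR_2^r$. We associate to it the continuous $S$-linear map
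\[\kappa_g = \sum_{n \ge 0} (-1)^n\, \pi''h(\pi'h)^n \;:\; R^r \to \pi''(R_0^r).\]

\begin{cor} \label{explicit}
The patching problem defined by $g$ has a solution if and only if the matrix of $\kappa_g$ with respect to the monomials in $x,y$ has finite rank.
\end{cor}

\begin{proof}
Since $g \equiv 1$ modulo $t$, the inclusion of $G = \pi''(R_0^r)$ in $M_0$ is a Hankel presentation. Its module of relations is $B = G \cap (R_1^r + gR_2^r)$. Now $R_1^r$ is the common kernel of $\pi'$ and $\pi''$. So $B$ consists of the elements $\pi''(gv) = \pi''(hv)$, where $v \in R_2^r$ satisfies $\pi'(gv) = 0$. This last equation says that $u := (1+\pi'h)v$ lies in $R^r$. The operator $1+\pi'h$ is invertible on $R_2^r$, and so
\[B = \{\pi''h(1+\pi'h)^{-1}u \mid u \in R^r\} = \kappa_g(R^r).\]
By continuity, the rank of $B$ is the rank of the matrix of $\kappa_g$. Now apply Theorem~\ref{kronecker}.
\end{proof}

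\begin{ex}
\begin{enumerate}[(a)]
\item Let $r=1$ and $g = 1+t/xy$. Then $\kappa_g(x^i) = (-1)^it^{i+1}x^{-1}y^{-i-1}$ for all $i \ge 0$. So the rank is infinite and there is no solution, in agreement with the discussion after \cite[Example~8.3]{HHK}.
\item Let $r=2$, and let $g$ be the unipotent upper triangular matrix whose off-diagonal entry is $\sum_{i,j \ge 0} c_{ij}x^{-i-1}y^{-j-1} \in tR_0$. Only the first term of $\kappa_g$ is non-zero. So the problem has a solution if and only if the two-variable Hankel matrix $(c_{i+i',\,j+j'})$ has finite rank.
\end{enumerate}
\end{ex}

It was observed in \cite[Section~8]{HHK} that coherence of the pushforward is not an open condition for the $t$-adic topology. In higher rank it is not a closed condition either, and it fails for most patching data.

\begin{prop} \label{meager}
Let $r \ge 2$, and let $\Omega$ be the group of matrices in $\SL_r(R_0)$ that are congruent to $1$ modulo $t$, with its $t$-adic topology. The set of $g \in \Omega$ whose patching problem has a solution is dense in $\Omega$, and it is a countable union of closed nowhere dense subsets.
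\end{prop}

\begin{proof}
Write $E_{ij}$ for the matrix units. The matrices of trace zero over $R_0/tR_0$ are spanned by the matrices $E_{ij}$ and $E_{ii}-E_{jj}+E_{ij}-E_{ji}$ for $i \ne j$, all of which have square zero. By successive approximation, each $g \in \Omega$ is therefore congruent modulo any given power of $t$ to a finite product $g'$ of matrices $1+t^ncN$. Here $n \ge 1$, $N$ is one of the above matrices, and $c \in T[s_1,\dots,s_m,x^{\pm 1},y^{\pm 1}]$. The matrix $g'$ defines a vector bundle on the complement of $x=y=0$ in the scheme $\mbb A^{m+2}_T$. This bundle extends to a coherent sheaf on $\mbb A^{m+2}_T$, whose completion solves the patching problem for $g'$. This proves density.

By Corollary~\ref{explicit}, the set in question is the union of the sets $\Omega_\ell$ on which $\kappa_g$ has rank at most $\ell$. Each $\Omega_\ell$ is closed, since the minors of $\kappa_g$ depend continuously on $g$. Let $g \in \Omega_\ell$ and $n \ge 1$. Choose $b$ with $b^2 > 2\ell$, and let $g' = g(1+t^nx^{-b}y^{-b}E_{12})$. Then
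\[\kappa_{g'} - \kappa_g \equiv t^n\,\pi''x^{-b}y^{-b}E_{12} \pmod{t^{n+1}}.\]
The operator $\pi''x^{-b}y^{-b}E_{12}$ has rank $b^2$ modulo $t$. So $\kappa_{g'} - \kappa_g$ has rank greater than $2\ell$, and $g' \notin \Omega_\ell$. Since $n$ was arbitrary, $\Omega_\ell$ has empty interior.
\end{proof}

\begin{rem}
For reflexive modules, a third patch removes the obstruction. Since $X$ is quasi-projective, every finite subset of $X$ lies in an affine open set. Choose an affine dense open set $U_1$, then an affine open set $U_2$ that contains the generic points of $X \smallsetminus U_1$, and then one, $U_3$, that contains the generic points of $X \smallsetminus (U_1 \cup U_2)$. The complement of their union has codimension at least three. By Corollary~\ref{purity} and Proposition~\ref{hartogs}, reflexive modules on these three patches, with identifications satisfying the one cocycle condition, come from a unique reflexive coherent sheaf on the formal completion of $\ms X$.
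\end{rem}

\end{document}
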